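\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\dO}{\partial\Omega}
\newcommand{\wt}{\widetilde}

\title{Boundary spaces and self-adjoint realizations of the Laplacian on Lipschitz and rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrndt and Micheler parametrized the self-adjoint realizations of the Laplacian on a bounded Lipschitz domain by means of two implicitly defined boundary spaces. In the first part of this paper the parametrization and Kre\u{\i}n's formula are extended to every bounded open set on which the smooth functions form a core of the maximal operator. The second part deals with arbitrary bounded Lipschitz domains. Here both boundary spaces are determined explicitly, in terms of the unit normal and the Riesz transforms of the boundary. We also show that a function in the domain of the Dirichlet Laplacian belongs to $H^2$ if and only if its normal derivative belongs to $H^{1/2}$. This yields necessary and sufficient conditions for the Dirichlet trace theorem of Lions and Magenes, and it answers a question of Uhlmann: the $L^2$-norm of harmonic functions is controlled by the $H^{-1/2}$-norm of their boundary values precisely when the Dirichlet Laplacian is $H^2$-regular.
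\end{abstract}

\section{Introduction}

The description of all self-adjoint realizations of an elliptic differential expression by boundary conditions goes back to Vi\v{s}ik \cite{Vi} and Grubb \cite{Gr}. For the Laplacian on a smooth bounded domain $\Omega\subset\R^n$, $n\geq2$, it rests on a theorem of Lions and Magenes \cite{LM}: the Dirichlet trace $\tau_D$ and the Neumann trace $\tau_N$ map the maximal domain
\[
H^0_\Delta(\Omega)=\bigl\{f\in L^2(\Omega):\Delta f\in L^2(\Omega)\bigr\}
\]
onto $H^{-1/2}(\dO)$ and $H^{-3/2}(\dO)$. On a non-smooth domain these two spaces have to be replaced by the anti-duals of
\begin{equation}\label{G}
\G_1=\tau_N(\dom\Delta_D)\quad\text{and}\quad\G_0=\tau_D(\dom\Delta_N),
\end{equation}
where $\Delta_D$ and $\Delta_N$ are the Dirichlet and Neumann realizations of $-\Delta$.

Gesztesy and Mitrea \cite{GM} treated quasi-convex domains, on which $\dom\Delta_D$ and $\dom\Delta_N$ lie in $H^2(\Omega)$. In that case $\G_1$ and $\G_0$ coincide with
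\begin{align*}
N^{1/2}(\dO)&=\bigl\{g\in L^2(\dO):g\nu\in H^{1/2}(\dO)^n\bigr\},\\
N^{3/2}(\dO)&=\bigl\{\varphi\in H^1(\dO):\nabla_{\tan}\varphi\in H^{1/2}(\dO)^n\bigr\},
\end{align*}
where $\nu$ is the outer unit normal. Behrndt and Micheler \cite[Corollaries 4.2--4.5]{BM} obtained the trace theorem, the parametrization and Kre\u{\i}n's formula on all bounded Lipschitz domains. The most complete account known to us is the memoir of Behrndt, Gesztesy and Mitrea \cite{BGM}, which includes potentials and Lipschitz subdomains of manifolds. In this generality the spaces are given by \eqref{G}, and their norms are quotient norms or are defined through the Dirichlet-to-Neumann map. Concrete descriptions are provided in \cite[Theorems 4.9 and 4.10]{BM} for quasi-convex domains and for $C^{1,r}$-domains with $r>\frac12$. A related question of Uhlmann from 2004, recorded in \cite[Section 1]{BGM}, asks whether harmonic functions on a Lipschitz domain satisfy
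\begin{equation}\label{Uh}
\|f\|_{L^2(\Omega)}\leq C\|\tau_Df\|_{H^{-1/2}(\dO)}.
\end{equation}
In \cite{BGM} the estimate is proved with $\G_1'$ in place of $H^{-1/2}(\dO)$.

Our first goal is to remove the Lipschitz assumption from the parametrization in \cite{BM}. In Section~\ref{s2} this is done for all bounded open sets on which an extension of the traces by continuity from $C^\infty(\overline\Omega)$ makes sense, that is, on which $C^\infty(\overline\Omega)$ is dense in $H^0_\Delta(\Omega)$. Many domains with fractal boundary belong to this class. Under mild further conditions we characterize $\G_0$ and $\G_1$ by the behaviour of layer potentials \emph{outside} $\Omega$. This part follows the scheme of \cite{BM,Gr} and uses the stability concept and the duality arguments of $L^2$-approximation theory, see \cite[Chapter 11]{AH}. For other work on boundary maps and layer potentials on rough domains we refer to \cite{AE,CRT,DHM,Po}, and for square integrable layer potentials in the plane to \cite{Mu}.

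Our second and main goal is to determine the boundary spaces on an arbitrary bounded Lipschitz domain. Theorem~\ref{explicit} states that
\[
\G_1=\bigl\{g\in L^2(\dO):g\nu+Rg\in H^{1/2}(\dO)^n\bigr\},
\]
where $R$ is the vector of Riesz transforms of $\dO$, and gives a similar formula for $\G_0$. We then locate $\G_1$ relative to the Sobolev scale. By Theorem~\ref{regularity} and Corollary~\ref{intersection}, every bounded Lipschitz domain satisfies
\[
\G_1\cap H^{1/2}(\dO)=N^{1/2}(\dO)
\]
and
\begin{equation}\label{H2}
\|u\|_{H^2(\Omega)}\leq C\bigl(\|\Delta u\|_{L^2(\Omega)}+\|\tau_Nu\|_{H^{1/2}(\dO)}\bigr),\qquad u\in\dom\Delta_D,
\end{equation}
where finiteness of the right hand side implies $u\in H^2(\Omega)$. No convexity and no smallness of the Lipschitz constant is assumed. It follows that \eqref{Uh} holds if and only if $\dom\Delta_D\subset H^2(\Omega)$, and that $\tau_D$ is bounded from $H^0_\Delta(\Omega)$ to $H^{-1/2}(\dO)$ if and only if $\nu$ is a multiplier of $H^{1/2}(\dO)$; see Theorem~\ref{sobolev}.

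Although \eqref{H2} is a linear estimate, its proof in Section~\ref{s3} is a free boundary argument, since regularity of $\tau_Nu$ has to be converted into regularity of $\nu\,\tau_Nu$. For positive harmonic functions whose normal derivative is H\"older continuous and bounded away from zero, results of this type are due to Alt and Caffarelli \cite{AC}, Caffarelli \cite{Ca} and Jerison \cite{Je}. Weak solutions on Lipschitz domains were recently treated by Domingo-Pasarin and Ros-Oton \cite{DR}, and Besov regularity of the normal in a different free boundary problem by Tolsa \cite{To}. In our situation the normal derivative may be unbounded, vanish and change sign, and $\nu$ itself need not be regular. We use the hodograph transform of Kinderlehrer and Nirenberg \cite{KN} and a compactness argument in the spirit of \cite{DS}. The compactness comes from a Rellich identity.

\section{Trace maps and self-adjoint extensions on stable open sets}\label{s2}

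In this section $\Omega\subset\R^n$, $n\geq2$, is a bounded open set. The anti-dual of a space $X$ is denoted by $X'$, the extension of $f$ by zero is written as $1_\Omega f$, and $C^\infty(\overline\Omega)$ consists of the restrictions of functions in $C_0^\infty(\R^n)$. The operators
\[
\Delta_{\min}=-\Delta\upharpoonright H^2_0(\Omega)\quad\text{and}\quad\Delta_{\max}=-\Delta\upharpoonright H^0_\Delta(\Omega)
\]
are adjoints of each other in $L^2(\Omega)$, because the graph norm is equivalent to the $H^2$-norm on $C_0^\infty(\Omega)$. Operator domains always carry the graph norm.

\subsection{Stable sets and the extension of the trace maps}

\begin{Def}
The set $\Omega$ is \emph{$k$-stable}, $k=1,2$, if every $F\in H^k(\R^n)$ which vanishes almost everywhere outside $\Omega$ restricts to an element of $H^k_0(\Omega)$.
\end{Def}

\begin{Exm}\label{fat}
Suppose that
\[
\limsup_{r\to0}r^{-n}|B(x,r)\setminus\overline\Omega|>0\qquad\text{for all }x\in\dO.
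\]
This holds for Lipschitz domains, for the von Koch snowflake, and for all domains with an exterior corkscrew condition. Then $|\dO|=0$ by Lebesgue's density theorem, and $\Omega$ is $1$- and $2$-stable. Indeed, let $F\in H^k(\R^n)$ vanish outside $\Omega$ and let $|\beta|<k$. Up to a set of $(k-|\beta|,2)$-capacity zero, all points are Lebesgue points of $\partial^\beta F$, and the value at a Lebesgue point outside $\Omega$ must be zero. By Hedberg's theorem these vanishing conditions characterize $H^k_0(\Omega)$; see \cite[Theorems 6.2.1 and 9.1.3]{AH}.
\end{Exm}

The following standard observation explains the role of stability.

\begin{Lem}\label{core}
The space $C^\infty(\overline\Omega)$ is dense in $H^0_\Delta(\Omega)$ if and only if $\Omega$ is $2$-stable.
\end{Lem}

\begin{proof}
Let $T_0=\Delta_{\max}\upharpoonright C^\infty(\overline\Omega)$. Then $u\in\dom T_0^*$ means that $\Delta(1_\Omega u)=1_\Omega h$ in $\R^n$ for some $h\in L^2(\Omega)$. This is equivalent to $1_\Omega u\in H^2(\R^n)$, since the derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $T_0^*=\Delta_{\min}$ if and only if $\Omega$ is $2$-stable.
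\end{proof}

Let $\mathcal V$ be the closure of $C^\infty(\overline\Omega)$ in $H^1(\Omega)$, put $\mathcal B=\mathcal V/H^1_0(\Omega)$, and let $\tau_D:\mathcal V\to\mathcal B$ be the quotient map. For $f$ in $\mathcal V_\Delta=\mathcal V\cap H^0_\Delta(\Omega)$ define $\tau_Nf\in\mathcal B'$ by
\begin{equation}\label{green}
\langle\tau_Nf,\tau_Dw\rangle=(\nabla f,\nabla w)+(\Delta f,w),\qquad w\in\mathcal V.
\end{equation}
On a Lipschitz domain $\mathcal V=H^1(\Omega)$, $\mathcal B=H^{1/2}(\dO)$, and these are the usual traces. The self-adjoint operators $\Delta_D$ and $\Delta_N$ associated with the Dirichlet integral on $H^1_0(\Omega)$ and on $\mathcal V$ are defined on the kernels of $\tau_D$ and $\tau_N$ in $\mathcal V_\Delta$. We define $\G_0\subset\mathcal B$ and $\G_1\subset\mathcal B'$ by \eqref{G}. With the quotient norms they are Hilbert spaces.

\begin{Thm}\label{traces}
Let $\Omega$ be $2$-stable. Then the natural maps $\mathcal B\to\G_1'$ and $\mathcal B'\to\G_0'$ are injective, and $\tau_D$, $\tau_N$ extend uniquely from $C^\infty(\overline\Omega)$ to bounded operators
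\[
\wt\tau_D:H^0_\Delta(\Omega)\to\G_1'\quad\text{and}\quad\wt\tau_N:H^0_\Delta(\Omega)\to\G_0'.
\]
The extensions are surjective, agree with $\tau_D$, $\tau_N$ on $\mathcal V_\Delta$, and have the kernels $\dom\Delta_D$ and $\dom\Delta_N$, respectively.
\end{Thm}

\begin{proof}
By \eqref{green} the space $\dom\Delta_D\cap\dom\Delta_N$ is contained in $\dom T_0^*$, so it equals $H^2_0(\Omega)$. For $f\in H^0_\Delta(\Omega)$ put
\begin{align*}
\langle\wt\tau_Df,\tau_Nu\rangle&=(f,\Delta u)-(\Delta f,u),\qquad u\in\dom\Delta_D,\\
\langle\wt\tau_Nf,\tau_Du\rangle&=(\Delta f,u)-(f,\Delta u),\qquad u\in\dom\Delta_N.
\end{align*}
The right hand sides vanish for $u\in H^2_0(\Omega)$, so both operators are well defined and bounded. Their kernels are $\dom\Delta_D^*=\dom\Delta_D$ and $\dom\Delta_N^*=\dom\Delta_N$. By \eqref{green} they agree on $\mathcal V_\Delta$ with $\tau_D$ and $\tau_N$, followed by the natural maps. The Lax--Milgram lemma gives $\tau_D\mathcal V_\Delta=\mathcal B$ and $\tau_N\mathcal V_\Delta=\mathcal B'$, so the description of the kernels shows that the natural maps are injective. Uniqueness follows from Lemma~\ref{core}.

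Given $\ell\in\G_1'$, choose $f\in L^2(\Omega)$ such that
\[
(f,h)=-\langle\ell,\tau_N(\Delta_D+1)^{-1}h\rangle,\qquad h\in L^2(\Omega).
\]
Then $f\perp\ran(\Delta_{\min}+1)$, hence $\Delta f=f$ and $\wt\tau_Df=\ell$. The same argument with $\tau_D(\Delta_N+1)^{-1}$ shows that $\wt\tau_N$ is surjective.
\end{proof}

\subsection{Parametrization of the extensions and Kre\u{\i}n's formula}

Let $\Omega$ be $2$-stable and $\lambda\in\rho(\Delta_D)$. Since $H^0_\Delta(\Omega)=\dom\Delta_D\dotplus\ker(\Delta_{\max}-\lambda)$, Theorem~\ref{traces} yields the bounded operators
\begin{align*}
\wt\gamma(\lambda)&=\bigl(\wt\tau_D\upharpoonright\ker(\Delta_{\max}-\lambda)\bigr)^{-1}:\G_1'\to L^2(\Omega),\\
\wt M(\lambda)&=-\wt\tau_N\wt\gamma(\lambda):\G_1'\to\G_0'.
\end{align*}
We regard $\G_1\subset\mathcal B'$ as a subspace of $\G_0'$ and denote by $J:\G_1'\to\G_1$ the Riesz isomorphism of any inner product which induces the topology of $\G_1$.

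\begin{Thm}\label{extensions}
Let $\Omega$ be $2$-stable and $\eta\in\rho(\Delta_D)\cap\R$. For a linear relation $\Theta$ in $\G_1$ put $\vartheta=\Theta J+\wt M(\eta)$ and
\[
\Delta_\vartheta=\Delta_{\max}\upharpoonright\bigl\{f\in H^0_\Delta(\Omega):(\wt\tau_Df,-\wt\tau_Nf)\in\vartheta\bigr\}.
\]
Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item The map $\Theta\mapsto\Delta_\vartheta$ is a bijection from the closed relations in $\G_1$ onto the closed operators between $\Delta_{\min}$ and $\Delta_{\max}$. The operator $\Delta_\vartheta$ is symmetric, self-adjoint, (maximal) dissipative or (maximal) accumulative if and only if $\Theta$ has the same property.
\item If $\Theta$ is closed and $\lambda\in\rho(\Delta_D)$, then $\lambda\in\rho(\Delta_\vartheta)$ if and only if $0\in\rho((\vartheta-\wt M(\lambda))J^{-1})$. In this case
\[
(\Delta_\vartheta-\lambda)^{-1}=(\Delta_D-\lambda)^{-1}+\wt\gamma(\lambda)\bigl(\vartheta-\wt M(\lambda)\bigr)^{-1}\wt\gamma(\bar\lambda)'.
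\]
\end{enumerate}
\end{Thm}

\begin{proof}
Write $f=f_D+f_\eta\in\dom\Delta_D\dotplus\ker(\Delta_{\max}-\eta)$ and put
\[
\Upsilon_0f=J\wt\tau_Df,\qquad\Upsilon_1f=-\tau_Nf_D=-\wt\tau_Nf-\wt M(\eta)\wt\tau_Df.
\]
As $f_D$ and $f_\eta$ can be chosen independently, $(\Upsilon_0,\Upsilon_1)$ maps onto $\G_1\times\G_1$. The definition of $\wt\tau_D$ gives $(\Upsilon_0f,\Upsilon_1h)_{\G_1}=(f_\eta,(\Delta_D-\eta)h_D)$, and therefore
\begin{align*}
(\Delta_{\max}f,h)-(f,\Delta_{\max}h)&=((\Delta_D-\eta)f_D,h_\eta)-(f_\eta,(\Delta_D-\eta)h_D)\\
&=(\Upsilon_1f,\Upsilon_0h)_{\G_1}-(\Upsilon_0f,\Upsilon_1h)_{\G_1}.
\end{align*}
Thus $\{\G_1,\Upsilon_0,\Upsilon_1\}$ is an ordinary boundary triple for $\Delta_{\max}$. Its $\gamma$-field is $\wt\gamma(\lambda)J^{-1}$, its Weyl function is $(\wt M(\lambda)-\wt M(\eta))J^{-1}$, and $f\in\dom\Delta_\vartheta$ if and only if $(\Upsilon_0f,\Upsilon_1f)\in\Theta$. Now (i) and (ii) are the parametrization theorem and Kre\u{\i}n's formula for this triple; see \cite[Theorems 3.1 and 3.13]{BM}.
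\end{proof}

\subsection{The boundary spaces and exterior layer potentials}

Let $\Phi$ be the standard fundamental solution of $-\Delta$. An element $\psi\in\mathcal B'$ defines the distribution $\mu_\psi:\chi\mapsto\langle\psi,\tau_D\bar\chi\rangle$. It belongs to $H^{-1}(\R^n)$, is supported in $\dO$, and determines $\psi$. With this notation \eqref{green} reads
\begin{equation}\label{divergence}
\dv(1_\Omega\nabla u)=1_\Omega\Delta u-\mu_{\tau_Nu},\qquad u\in\mathcal V_\Delta.
\end{equation}
For $\psi\in\mathcal B'$ and $\varphi=\tau_Dw\in\mathcal B$ put
\[
\mathcal S\psi=\Phi*\mu_\psi,\qquad\mathcal D\varphi=-1_\Omega w-\Phi*\dv(1_\Omega\nabla w).
\]
The last expression vanishes for $w\in H^1_0(\Omega)$, so it depends only on $\varphi$. Both functions are harmonic outside $\overline\Omega$, and on a Lipschitz domain they are the usual single and double layer potentials. From \eqref{divergence} we get
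\begin{equation}\label{representation}
1_\Omega u=\mathcal S\tau_Nu-\mathcal D\tau_Du-\Phi*(1_\Omega\Delta u),\qquad u\in\mathcal V_\Delta.
\end{equation}
Fix an open ball $B\supset\overline\Omega$, put $O=B\setminus\overline\Omega$, and let $\overline H{}^2(O)$ be the space of restrictions to $O$ of functions in $H^2(B)$, with the quotient norm.

\begin{Thm}\label{potentials}
Let $\Omega$ be $1$-stable and $|\dO|=0$. Then
\[
\G_1=\bigl\{\psi\in\mathcal B':\mathcal S\psi|_O\in\overline H{}^2(O)\bigr\},\qquad
\G_0=\bigl\{\varphi\in\mathcal B:\mathcal D\varphi|_O\in\overline H{}^2(O)\bigr\},
\]
and $\|\psi\|_{\G_1}\sim\|\mathcal S\psi\|_{\overline H{}^2(O)}$, $\|\varphi\|_{\G_0}\sim\|\varphi\|_{\mathcal B}+\|\mathcal D\varphi\|_{\overline H{}^2(O)}$.
\end{Thm}

\begin{proof}
Convolution with $\Phi$ is bounded from $L^2(\Omega)$ to $H^2(B)$. Hence \eqref{representation} gives the inclusions ``$\subset$'' and their continuity.

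Suppose that $\mathcal S\psi=F$ in $O$ for some $F\in H^2(B)$. Then $\Delta F=0$ almost everywhere in $B\setminus\Omega$. The function $\mathcal S\psi-F\in H^1(B)$ vanishes in $O$, so it equals $1_\Omega u$ for some $u\in H^1_0(\Omega)$. We have $\dv(1_\Omega\nabla u)=-\Delta F-\mu_\psi$ in $B$. Thus $u\in\dom\Delta_D$, and \eqref{divergence} shows that $\tau_Nu=\psi$. By Poincar\'e's inequality the graph norm of $u$ is at most $C\|F\|_{H^2(B)}$.

Suppose next that $\varphi=\tau_Dw$ and $\mathcal D\varphi=F$ in $O$. The function $F+\Phi*\dv(1_\Omega\nabla w)\in H^1(B)$ vanishes in $O$, so it equals $1_\Omega u_0$ with $u_0\in H^1_0(\Omega)$. Then $u=w+u_0$ satisfies $\tau_Du=\varphi$ and $\dv(1_\Omega\nabla u)=\Delta F$. By \eqref{divergence} we have $u\in\dom\Delta_N$, and the graph norm of $u$ is at most $C(\|w\|_{H^1(\Omega)}+\|F\|_{H^2(B)})$. Taking infima over $F$ and $w$ completes the proof.
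\end{proof}

\section{Boundary regularity of harmonic vector fields}\label{s3}

This section contains the main analytic step, Theorem~\ref{rigidity}. From Section~\ref{s32} to the end of the section all functions are real valued.

\subsection{Harmonic functions on Lipschitz domains}

We use the following facts on a bounded Lipschitz domain $\Omega$; see \cite{Da,JK,Ke,Ve} and \cite{BGM}. The nontangential maximal function of $v$ is denoted by $v^*$.
\begin{enumerate}
\item[(L1)] For $\varphi\in L^2(\dO)$ there is a unique harmonic function $v$ with $v^*\in L^2(\dO)$ and nontangential limit $\varphi$. It is the integral of $\varphi$ against harmonic measure, and $\|v^*\|_{L^2}\leq C\|\varphi\|_{L^2}$ with $C$ depending only on the Lipschitz character and the aperture. If $\varphi$ vanishes near a boundary point, then $v$ tends to zero at that point.
\item[(L2)] If $\varphi\in H^s(\dO)$, $0<s<1$, then $\|v\|_{H^{s+1/2}(\Omega)}\leq C\|\varphi\|_{H^s(\dO)}$. If $\varphi\in H^1(\dO)$, then $(\nabla v)^*\in L^2(\dO)$.
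\item[(L3)] There are continuous inclusions $\G_1\subset L^2(\dO)$ and $\G_0\subset H^1(\dO)$. If $u\in\dom\Delta_D$ is written as $u=v+F$ with $v$ harmonic and $F\in H^2(\Omega)$, then $(\nabla v)^*\in L^2(\dO)$ and the boundary values satisfy $\nabla v+\nabla F=\nu\,\tau_Nu$.
\end{enumerate}
A decomposition as in (L3) is provided by the Newtonian potential of $\Delta u$. In a boundary chart, Sobolev traces and nontangential limits of functions with $v^*\in L^2$ are both $L^2$-limits along vertical translates of the graph. In particular they agree when both exist.

\subsection{Local estimates}\label{s32}

Let $\phi:\R^{n-1}\to\R$ have Lipschitz constant at most $L$. For a centre $\xi\in\R^{n-1}$ and $r>0$ put
\[
I_r=\{x':|x'-\xi|<r\},\qquad Q_r=\{(x',x_n):x'\in I_r,\ \phi(x')-r<x_n<\phi(x')\}.
\]
Unless $\xi$ is mentioned we assume $\xi=0$ and $\phi(0)=0$. The sets $Q_r$ are Lipschitz domains whose character, up to scaling, is controlled by $n$ and $L$. Functions on the graph are regarded as functions of $x'$. On the graph we have
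\[
\nu\cdot e_n\geq\kappa:=(1+L^2)^{-1/2}\quad\text{and}\quad(\nu\cdot e_n)\,d\sigma=dx'.
\]
Constants in this subsection depend only on $n$ and $L$.

We say that a function $v$ on $Q_r$ has the boundary values $v^\partial$ if $v(x',\phi(x')-t)\to v^\partial(x')$ in $L^2_{\rm loc}(I_r)$ as $t\downarrow0$. A \emph{harmonic field} on $Q_r$ is a field $Z\in L^2(Q_r)^n$ which is the gradient of a harmonic function and has boundary values. For $a\in\R^n$ the field
\[
X_a(Z)=2(Z\cdot a)Z-|Z|^2a
\]
is then divergence free. Let $\chi$ be a Lipschitz function on $\overline{Q_r}$ which vanishes near the side and the bottom of $Q_r$. Integrating by parts below the graph of $\phi-t$ and letting $t\downarrow0$, we obtain
\begin{align}
\int\chi\,Z^\partial\cdot\nu\,d\sigma&=\int_{Q_r}Z\cdot\nabla\chi\,dx,\label{flux}\\
\int\chi\,\nu\wedge Z^\partial\,d\sigma&=\int_{Q_r}\nabla\chi\wedge Z\,dx,\label{curl}\\
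\int\chi\,X_a(Z^\partial)\cdot\nu\,d\sigma&=\int_{Q_r}X_a(Z)\cdot\nabla\chi\,dx.\label{rellich}
\end{align}
The last formula is Rellich's identity. For a scalar function $g$ we note that
\begin{equation}\label{vertical}
X_{e_n}(g\nu)\cdot\nu\,d\sigma=g^2\,dx'.
\end{equation}

\begin{Lem}\label{local}
Let $v\in L^2(Q_1)$ be harmonic with boundary values $v^\partial$. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item For $0<t<\frac12$,
\[
\int_{I_{1/2}}|v(x',\phi(x')-t)|^2dx'\leq C\bigl(\|v^\partial\|^2_{L^2(I_{3/4})}+\|v\|^2_{L^2(Q_1)}\bigr).
\]
\item If $v^\partial\geq c$ almost everywhere, then $\liminf_{x\to0}v(x)\geq c$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Fubini's theorem there is $\rho\in(\frac58,\frac34)$ such that the integrals of $v^2$ over $Q_1\cap\{|x'|=\rho\}$ and $Q_1\cap\{x_n=\phi(x')-\rho\}$ are at most $C\|v\|^2_{L^2(Q_1)}$. For small $t>0$ the functions $v(\cdot-te_n)$ are harmonic near $\overline{Q_\rho}$. They converge in $L^2(\partial Q_\rho)$ as $t\downarrow0$: on the top by assumption, on the bottom by continuity, and on the side by the continuity of translations in $L^2$. Hence $v$ is the solution in (L1) on $Q_\rho$ for the limiting data, and the maximal estimate gives (i). For (ii), bound $c-v$ from above by the solution whose data are the positive part of the data of $c-v$. These data vanish near the origin.
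\end{proof}

The next lemma is a case of the known smoothness of Lipschitz free boundaries, cf.\ \cite{Ca,DR,KN}. We include a proof for the present notion of boundary values.

\begin{Lem}\label{free}
Let $u\in H^1(Q_r)$ be harmonic and vanish on the graph. Assume that $\nabla u$ has the boundary values $m\nu$ for a constant $m>0$. Then, near the origin, $\phi$ is of class $C^2$ and $u$ is of class $C^2$ up to the graph.
\end{Lem}

\begin{proof}
We may take $m=1$. Lemma~\ref{local}~(ii), rescaled and applied to $\pm\partial_ku$, shows that $|\nabla u|\leq C$ and $\partial_nu\geq\kappa/2$ near the origin. Hence $x\mapsto y=(x',u(x))$ is bi-Lipschitz there. On a half ball $B^-\subset\{y_n<0\}$ its inverse has the form $y\mapsto(y',\psi(y))$, where
\[
\psi(y',0)=\phi(y'),\qquad\nabla\psi=\frac{(-\nabla'u,1)}{\partial_nu}.
\]
Thus $\nabla\psi$ takes its values in a compact convex subset of $\{p_n>0\}$.

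Let $\zeta$ be smooth and supported near the origin, and use \eqref{rellich} with $a=e_n$ and $\chi(x)=\zeta(x',u(x))$. By \eqref{vertical} and $dy=\partial_nu\,dx$ we get
\[
\int_{B^-}\bigl(2\nabla'u\cdot\nabla'\zeta+|\nabla u|^2\partial_n\zeta\bigr)dy=\int\zeta(y',0)\,dy'=\int_{B^-}\partial_n\zeta\,dy.
\]
This can be written as
\[
\int_{B^-}DW(\nabla\psi)\cdot\nabla\zeta\,dy=0,\qquad W(p)=p_n+\frac{1+|p'|^2}{p_n}.
\]
The Hessian of $W$ is positive definite for $p_n>0$, since
\[
D^2W(p)q\cdot q=\frac2{p_n}\Bigl|q'-\frac{q_n}{p_n}p'\Bigr|^2+\frac{2q_n^2}{p_n^3}.
\]
For $k<n$ the difference quotients $\psi_h=(\psi(\cdot+he_k)-\psi)/h$ are uniformly bounded. On a smaller half ball they solve $\dv(A_h\nabla\psi_h)=0$ with homogeneous conormal condition on $\{y_n=0\}$, where
\[
A_h=\int_0^1D^2W\bigl((1-t)\nabla\psi+t\nabla\psi(\cdot+he_k)\bigr)dt
\]
is bounded and elliptic uniformly in $h$. Even reflection and the De Giorgi--Nash theorem give a uniform $C^\beta$-bound for $\psi_h$ with some $\beta\in(0,1)$. Hence $\phi\in C^{1,\beta}$ near the origin. By Schauder theory for the Dirichlet problem \cite{GT}, $u$ and therefore $\psi$ are $C^{1,\beta}$ up to the boundary. Now $A_h$ is bounded in $C^\beta$, and Schauder theory for the conormal problem \cite{Li} bounds $\psi_h$ in $C^{1,\beta}$. It follows that $\phi\in C^{2,\beta}$, and then $u\in C^{2,\beta}$, near the origin.
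\end{proof}

For $h\in L^2(I_r)$ let $(h)_r$ be its mean value over $I_r$ and put
\[
\osc(h,r)^2=r^{1-n}\int_{I_r}|h-(h)_r|^2dx'.
\]
We consider harmonic fields $Z$ on $Q_r$ with
\begin{equation}\label{data}
Z^\partial=g\nu+b,\qquad g\in L^2(I_r),\quad b\in L^2(I_r)^n,
\end{equation}
and measure the oscillation of the data and of the field by
\begin{align*}
D(r)^2&=\osc(g,r)^2+\osc(b,r)^2,\\
E(r)^2&=D(r)^2+\min_{|a|=1}\,r^{-n}\int_{Q_r}|Z-(b)_r-(g)_ra|^2dx.
\end{align*}
Both quantities are invariant under dilations. Comparing mean values gives
\begin{equation}\label{monotone}
D(\theta r)\leq\theta^{-n/2}D(r),\qquad E(\theta r)\leq C\theta^{-n/2}E(r),\qquad0<\theta\leq1.
\end{equation}
The following inequality of Caccioppoli type shows that $E$ controls the oscillation of $g\nu$. It is essential that the constant does not depend on the size of $(g)_r$.

\begin{Lem}\label{caccioppoli}
Let $Z$ satisfy \eqref{data} and let $a$ be a minimizing vector in $E(r)$. Then
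\[
r^{1-n}\int_{I_{3r/4}}|g\nu-(g)_ra|^2dx'\leq CE(r)^2.
\]
\end{Lem}

\begin{proof}
Let $r=1$ and put $m=(g)_1$, $P=g\nu-ma$ and $t=a\cdot\nu$. A direct calculation gives
\[
X_a(P)\cdot\nu=(g^2+m^2)t-2gm=(1+t)(g-m)^2-|P|^2.
\]
The harmonic field $Y=Z-(b)_1-ma$ has the boundary values $P+b-(b)_1$. Since $X_a$ is quadratic, Young's inequality yields
\[
\tfrac12|P|^2\leq-X_a(Y^\partial)\cdot\nu+C\bigl(|g-m|^2+|b-(b)_1|^2\bigr).
\]
Multiply by a cut-off function $0\leq\chi\leq1$ which equals one on the graph over $I_{3/4}$, integrate, and apply \eqref{rellich} to $Y$. The assertion follows from $\|Y\|_{L^2(Q_1)}\leq E(1)$.
\end{proof}

\subsection{Decay of the oscillation and the regularity theorem}

In the next lemma the ratio $\theta$ is allowed to depend on the field. For this reason no uniform estimates are needed in Lemma~\ref{free}.

\begin{Lem}\label{decay}
Let $0<\alpha<1$. There is $N=N(n,L,\alpha)\geq2$ such that for every harmonic field on $Q_r$ satisfying \eqref{data} there exists $\theta\in[\frac1N,\frac12]$ with
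\[
E(\theta r)\leq\theta^\alpha E(r)+ND(r).
\]
\end{Lem}

\begin{proof}
We may take $r=1$. Suppose that the assertion is false. Then there are $\phi_i$, $Z_i$, $g_i$, $b_i$, $i\geq2$, such that
\begin{equation}\label{contradiction}
E_i(\theta)>\theta^\alpha E_i(1)+iD_i(1)\qquad\text{for all }\theta\in[\tfrac1i,\tfrac12].
\end{equation}
We write $Q^i_r$ and $\nu_i$ for the corresponding domains and normals. By \eqref{monotone} we have $E_i(1)>0$, and after the normalization $E_i(1)=1$ also $D_i(1)\to0$. Subtracting a constant from $Z_i$ and $b_i$, and changing all signs if necessary, we arrange that $(b_i)_1=0$ and $m_i:=(g_i)_1\geq0$. Then
\begin{equation}\label{small}
g_i-m_i\to0\quad\text{and}\quad b_i\to0\quad\text{in }L^2(I_1).
\end{equation}
Let $a_i$ be a minimizing vector in $E_i(1)$ and put $Y_i=Z_i-m_ia_i$, so that $\|Y_i\|_{L^2(Q_1^i)}\leq1$. Along a subsequence $\phi_i\to\phi$ uniformly on $I_1$, $a_i\to a$, $m_i\to m\in[0,\infty]$, and $Y_i$ converges locally uniformly in the limit domain $Q_1$ to the gradient $Y$ of a harmonic function.

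By Lemma~\ref{caccioppoli} the functions $Y_i^\partial$ are bounded in $L^2(I_{3/4})$. Lemma~\ref{local}~(i) then shows that the integral of $|Y_i|^2$ over $Q^i_{1/2}\cap\{x_n>\phi_i(x')-t\}$ is at most $Ct$. Consequently
\begin{equation}\label{strong}
1_{Q^i_{1/2}}Y_i\to1_{Q_{1/2}}Y\quad\text{strongly in }L^2(\R^n)^n.
\end{equation}
We claim that $Y$ is $C^1$ up to the graph near the origin, and that there are unit vectors $\hat a_i$ with
\begin{equation}\label{claim}
m_ia_i+Y(0)-m_i\hat a_i\to0.
\end{equation}

\emph{Case $m=\infty$.} Lemma~\ref{caccioppoli} and \eqref{small} give $\|\nu_i-a_i\|_{L^2(I_{3/4})}\leq C/m_i$. Hence $\nabla\phi_i$ converges in $L^2(I_{3/4})$ to a constant, and the graph of $\phi$ over $I_{3/4}$ is flat with normal $a$. Moreover
\[
Y_i^\partial\cdot\nu_i=g_i-m_i+b_i\cdot\nu_i+\tfrac12m_i|\nu_i-a_i|^2\to0\quad\text{in }L^1(I_{3/4}).
\]
By \eqref{flux} and \eqref{strong} a potential of $Y$ satisfies the homogeneous Neumann condition weakly on the flat top of $Q_{1/2}$. Even reflection shows that $Y$ is smooth up to the boundary near the origin and that $Y(0)\cdot a=0$. Therefore $c_i=m_ia_i+Y(0)$ satisfies $|c_i|-m_i\to a\cdot Y(0)=0$, and \eqref{claim} holds with $\hat a_i=c_i/|c_i|$.

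\emph{Case $m<\infty$.} Now \eqref{strong} also holds for $Z_i$ and $Z=Y+ma$. Let
\[
U=\{x:x'\in I_{1/2},\ x_n>\phi(x')-\tfrac12\}
\]
and $\chi\in C_0^\infty(U)$. For large $i$ this function is admissible in \eqref{flux}--\eqref{rellich} for $Z_i$, and we pass to the limit using \eqref{small}. Since $\nu_i\wedge Z_i^\partial=\nu_i\wedge b_i$, formula \eqref{curl} shows that $1_{Q_{1/2}}Z$ is curl free in the simply connected set $U$. It is thus the gradient of some $u\in H^1_{\rm loc}(U)$ which vanishes above the graph. From \eqref{flux}, \eqref{rellich} and \eqref{vertical} we obtain
\begin{equation}\label{limit}
\begin{split}
\int_U\nabla u\cdot\nabla\chi\,dx&=\lim_{i\to\infty}m_i\int\chi\,d\sigma_i,\\
\int_UX_{e_n}(\nabla u)\cdot\nabla\chi\,dx&=m^2\int\chi(x',\phi(x'))\,dx'.
\end{split}
\end{equation}
If $m=0$, then $u$ is harmonic in $U$ and vanishes on an open set. Hence $Y=Z=0$, and we take $\hat a_i=a_i$.

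Let $m>0$. For each $\chi\in C_0^\infty(U)$ the function $\chi u$ lies in the domain of the Dirichlet Laplacian of $Q_{1/2}$. By (L3) the field $Z$ therefore has boundary values $g\nu$ with some $g\in L^2_{\rm loc}(I_{1/2})$. Compare \eqref{limit} with \eqref{flux} and \eqref{rellich} for $Z$ itself. The first identity gives $g\geq0$ and the second gives $g^2=m^2$. Thus $g=m$. By Lemma~\ref{free} the field $Z$ is $C^1$ up to the graph near the origin, and $Z(0)=m\nu(0)$. So \eqref{claim} holds with $\hat a_i=\nu(0)$, and the claim is proved.

Fix $\theta\in(0,\frac12]$. By \eqref{small} and \eqref{claim} we have $D_i(\theta)\to0$, and $Z_i-(b_i)_\theta-(g_i)_\theta\hat a_i$ differs from $Y_i-Y(0)$ by a constant which tends to zero. Now \eqref{contradiction} and \eqref{strong} give
\[
\theta^{2\alpha}\leq\limsup_{i\to\infty}E_i(\theta)^2\leq\theta^{-n}\int_{Q_\theta}|Y-Y(0)|^2dx.
\]
The right hand side is $O(\theta^2)$ as $\theta\to0$. This contradicts $\alpha<1$.
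\end{proof}

\begin{Thm}\label{rigidity}
Let $\Omega$ be a bounded Lipschitz domain and $0<s<1$. Let $v$ be harmonic in $\Omega$ with $(\nabla v)^*\in L^2(\dO)$, and assume that
\[
\nabla v|_{\dO}=g\nu+b,\qquad g\in H^s(\dO),\quad b\in H^s(\dO)^n.
\]
Then $g\nu\in H^s(\dO)^n$, and with a constant depending only on $\Omega$ and $s$,
\[
\|g\nu\|_{H^s(\dO)}\leq C\bigl(\|g\|_{H^s(\dO)}+\|b\|_{H^s(\dO)}\bigr).
\]
\end{Thm}

\begin{proof}
Cover $\dO$ by finitely many Lipschitz graphs over open balls $K\subset\R^{n-1}$. Choose them and $r_0>0$ so that, for every centre $\xi\in K$, the set $Q_{2r_0}$ lies in $\Omega$ and its top lies in $\dO$. It suffices to estimate the norm of $g\nu$ in $H^s(K)$ for each chart.

The quantity $\osc(h,r)^2$ is a constant multiple of
\[
r^{2-2n}\int_{I_r}\int_{I_r}|h(y)-h(z)|^2dy\,dz.
\]
For fixed $0<\rho\leq2r_0$, Fubini's theorem and the Slobodeckij form of the $H^s$-norm therefore give
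\begin{equation}\label{slobodeckij}
c\|h\|^2_{H^s(K)}\leq\|h\|^2_{L^2(\dO)}+\int_K\int_0^\rho\osc(h,r)^2\frac{dr\,d\xi}{r^{1+2s}}\leq C\|h\|^2_{H^s(\dO)}
\end{equation}
for all $h\in L^2(\dO)$, infinite values being allowed.

Fix $\alpha\in(s,1)$ and $\xi\in K$, and let $Z=\nabla v$. Repeated use of Lemma~\ref{decay} yields radii $r_k$ with $r_k/N\leq r_{k+1}\leq r_k/2$ and
\[
r_{k+1}^{-\alpha}E(r_{k+1})\leq r_k^{-\alpha}E(r_k)+N^{1+\alpha}r_k^{-\alpha}D(r_k).
\]
The intervals $(r_k,2r_k)$ are disjoint, and $D(r_k)\leq CD(\rho)$ for $\rho\in(r_k,2r_k)$. We sum over $k$ and use \eqref{monotone} between consecutive radii. This gives
\[
E(r)\leq Cr^\alpha\Bigl(E(r_0)+\int_r^{2r_0}D(\rho)\frac{d\rho}{\rho^{1+\alpha}}\Bigr),\qquad0<r\leq r_0,
\]
with $C$ independent of $\xi$. Since $\alpha>s$, Hardy's inequality implies
\[
\int_0^{r_0}E(r)^2\frac{dr}{r^{1+2s}}\leq C\Bigl(E(r_0)^2+\int_0^{2r_0}D(r)^2\frac{dr}{r^{1+2s}}\Bigr).
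\]
By (L1) we have $E(r_0)\leq C(\|g\|_{L^2(\dO)}+\|b\|_{L^2(\dO)})$, and by Lemma~\ref{caccioppoli} we have $\osc(g\nu,3r/4)\leq CE(r)$. Integration over $\xi\in K$ and \eqref{slobodeckij} complete the proof.
\end{proof}

\section{Applications to the Laplacian on bounded Lipschitz domains}

From now on $\Omega\subset\R^n$, $n\geq2$, is an arbitrary bounded Lipschitz domain. By Example~\ref{fat} all results of Section~\ref{s2} apply. The spaces $\G_0$ and $\G_1$ are those of \cite{BM}, and by the closed graph theorem the norms used there are equivalent to ours.

\subsection{An explicit description of the boundary spaces}

Let $\omega_n$ be the area of the unit sphere in $\R^n$. The Riesz transforms
\[
R_jg(x)=\frac2{\omega_n}\,\mathrm{p.v.}\!\int_{\dO}\frac{x_j-y_j}{|x-y|^n}\,g(y)\,d\sigma(y),\qquad j=1,\dots,n,
\]
are bounded in $L^2(\dO)$. For $g\in L^2(\dO)$ the exterior nontangential maximal function of $\nabla\mathcal Sg$ belongs to $L^2(\dO)$, and the exterior boundary values are
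\begin{equation}\label{jump}
\partial_j\mathcal Sg=-\tfrac12(\nu_j+R_j)g,
\end{equation}
where $\nu=(\nu_1,\dots,\nu_n)$; see \cite{CMM,Ve}. The tangential derivatives $\partial_{\tau_{j,k}}=\nu_j\partial_k-\nu_k\partial_j$ map $H^1(\dO)$ into $L^2(\dO)$.

\begin{Thm}\label{explicit}
Let $\Omega$ be a bounded Lipschitz domain. Then
\begin{align*}
\G_1&=\bigl\{g\in L^2(\dO):(\nu_j+R_j)g\in H^{1/2}(\dO),\ j=1,\dots,n\bigr\},\\
\G_0&=\Bigl\{\varphi\in H^1(\dO):\sum_{k=1}^n(\nu_k+R_k)\partial_{\tau_{j,k}}\varphi\in H^{1/2}(\dO),\ j=1,\dots,n\Bigr\},
\end{align*}
and
\begin{align*}
\|g\|^2_{\G_1}&\sim\|g\|^2_{L^2(\dO)}+\sum_j\|(\nu_j+R_j)g\|^2_{H^{1/2}(\dO)},\\
\|\varphi\|^2_{\G_0}&\sim\|\varphi\|^2_{H^1(\dO)}+\sum_j\Bigl\|\sum_k(\nu_k+R_k)\partial_{\tau_{j,k}}\varphi\Bigr\|^2_{H^{1/2}(\dO)}.
\end{align*}
\end{Thm}

\begin{proof}
The set $O=B\setminus\overline\Omega$ is a finite union of Lipschitz domains with disjoint closures, so $\overline H{}^2(O)=H^2(O)$. By (L1), (L2) and the trace theorem, a harmonic function on $O$ with square integrable maximal function belongs to $H^1(O)$ if and only if its boundary values belong to $H^{1/2}(\partial O)$, and the two norms are equivalent.

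Let $g\in L^2(\dO)$. The norm of $\mathcal Sg$ in $H^1(O)$ and each derivative of $\mathcal Sg$ near $\partial B$ are bounded by $C\|g\|_{L^2(\dO)}$. Applying the preceding observation to $\partial_j\mathcal Sg$ and using \eqref{jump}, we get
\[
\|g\|_{L^2(\dO)}+\|\mathcal Sg\|_{H^2(O)}\sim\|g\|_{L^2(\dO)}+\sum_j\|(\nu_j+R_j)g\|_{H^{1/2}(\dO)},
\]
where one side is finite if and only if the other is. Theorem~\ref{potentials} and (L3) give the assertions on $\G_1$.

Let $\varphi\in H^1(\dO)$, $x\in O$ and $h_k(y)=(\partial_k\Phi)(x-y)$. Since $\sum_k\partial_kh_k=0$ near $\dO$, integration by parts on the boundary yields
\begin{align*}
\partial_j\mathcal D\varphi(x)&=\sum_k\int_{\dO}\varphi\,\nu_k\partial_jh_k\,d\sigma
=\sum_k\int_{\dO}\varphi\,\partial_{\tau_{k,j}}h_k\,d\sigma\\
&=\sum_k\partial_k\mathcal S(\partial_{\tau_{j,k}}\varphi)(x).
\end{align*}
Thus $\partial_j\mathcal D\varphi$ has a square integrable maximal function and the exterior boundary values $-\frac12\sum_k(\nu_k+R_k)\partial_{\tau_{j,k}}\varphi$. The assertions on $\G_0$ now follow in the same way.
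\end{proof}

Theorem~\ref{extensions} can be applied with the inner product on $\G_1$ given by Theorem~\ref{explicit}. All self-adjoint realizations are then parametrized by relations in a Hilbert space which is defined directly from the geometry of $\dO$. We also obtain the range of the Dirichlet trace.

\begin{Cor}
Let $\lambda\in\rho(\Delta_D)$. The Dirichlet data of the $L^2$-solutions of $-\Delta f=\lambda f$ are precisely the functionals on $\G_1$ of the form
\[
g\mapsto(\varphi_0,g)_{L^2(\dO)}+\sum_{j=1}^n\langle\varphi_j,(\nu_j+R_j)g\rangle
\]
with $\varphi_0\in L^2(\dO)$ and $\varphi_1,\dots,\varphi_n\in H^{-1/2}(\dO)$.
\end{Cor}

\begin{proof}
By Theorem~\ref{traces} these data form the space $\G_1'$. Theorem~\ref{explicit} identifies $\G_1$ with a closed subspace of $L^2(\dO)\times H^{1/2}(\dO)^n$, and the Hahn--Banach theorem applies.
\end{proof}

\subsection{Sobolev regularity and the theorem of Lions and Magenes}

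The next theorem shows that the Sobolev regularity of a solution of the Dirichlet problem can be read off from its normal derivative. The case $s=\frac12$ is \eqref{H2}.

\begin{Thm}\label{regularity}
Let $\Omega$ be a bounded Lipschitz domain, $0<s<1$ and $t=\max\{0,s-\frac12\}$. For $u\in\dom\Delta_D$ with $\Delta u\in H^t(\Omega)$ the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\tau_Nu\in H^s(\dO)$,
\item $\nu\,\tau_Nu\in H^s(\dO)^n$,
\item $u\in H^{3/2+s}(\Omega)$.
\end{enumerate}
In this case $\|u\|_{H^{3/2+s}(\Omega)}\leq C(\|\Delta u\|_{H^t(\Omega)}+\|\tau_Nu\|_{H^s(\dO)})$ with $C=C(\Omega,s)$.
\end{Thm}

\begin{proof}
We may assume that $u$ is real, and we put $g=\tau_Nu$. Extend $\Delta u$ to a compactly supported element of $H^t(\R^n)$ and take its Newtonian potential. This gives $u=v+F$ with $v$ harmonic and $\|F\|_{H^{2+t}(\Omega)}\leq C\|\Delta u\|_{H^t(\Omega)}$. Since $s\leq t+\frac12<1$, the trace $b=-\nabla F|_{\dO}$ satisfies $\|b\|_{H^s(\dO)}\leq C\|\Delta u\|_{H^t(\Omega)}$. By (L3) we have $(\nabla v)^*\in L^2(\dO)$ and $\nabla v|_{\dO}=g\nu+b$.

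Theorem~\ref{rigidity} shows that (i) implies (ii). If (ii) holds, then (L2) applied to the components of $\nabla v$ gives $\nabla v\in H^{s+1/2}(\Omega)^n$, and (iii) follows. These two steps also yield the estimate. The trace theorem shows that (iii) implies (ii).

Finally, let $x,y$ lie in one boundary chart, where $\nu\cdot e_n\geq\kappa$. Then
\[
|g(x)-g(y)|\leq\kappa^{-1}|g(x)\nu(x)-g(y)\nu(y)|.
\]
To see this, compare the lengths of the two vectors if $g(x)g(y)\geq0$, and their $n$-th components otherwise. Hence (ii) implies (i).
\end{proof}

On every bounded Lipschitz domain $\tau_N$ maps $H^2(\Omega)\cap H^1_0(\Omega)$ onto $N^{1/2}(\dO)$; see \cite[Lemma 6.3]{GM}, which is based on \cite{MMS}. Theorem~\ref{regularity} with $s=\frac12$ therefore has the following consequence.

\begin{Cor}\label{intersection}
On every bounded Lipschitz domain $\G_1\cap H^{1/2}(\dO)=N^{1/2}(\dO)$.
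\end{Cor}

The classical Dirichlet trace theorem consists of two estimates in opposite directions. We can now decide when each of them holds. Item (i) with $s=\frac12$ answers Uhlmann's question.

\begin{Thm}\label{sobolev}
Let $\Omega$ be a bounded Lipschitz domain. Then the following statements hold.
\begin{enumerate}[\rm(i)]
\item Let $0<s\leq\frac12$. There is a constant $C$ with
\begin{equation}\label{lower}
\|f\|_{L^2(\Omega)}\leq C\|\tau_Df\|_{H^{-s}(\dO)}\quad\text{for all harmonic }f\in H^1(\Omega)
\end{equation}
if and only if $\dom\Delta_D\subset H^{3/2+s}(\Omega)$.
\item Let $\frac12\leq s\leq1$. There is a constant $C$ with
\begin{equation}\label{upper}
\|\tau_Df\|_{H^{-s}(\dO)}\leq C\|f\|_{H^0_\Delta(\Omega)}\quad\text{for all }f\in H^1(\Omega)\cap H^0_\Delta(\Omega)
\end{equation}
if and only if multiplication by $\nu$ maps $H^s(\dO)$ into $H^{1/2}(\dO)^n$.
\item One has $\G_1=H^{1/2}(\dO)$ if and only if $\dom\Delta_D\subset H^2(\Omega)$ and multiplication by $\nu$ maps $H^{1/2}(\dO)$ into $H^{1/2}(\dO)^n$.
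\end{enumerate}
\end{Thm}

\begin{proof}
For harmonic $f\in H^1(\Omega)$ and $u\in\dom\Delta_D$ Green's identity reads
\begin{equation}\label{duality}
(f,\Delta u)_{L^2(\Omega)}=(\tau_Df,\tau_Nu)_{L^2(\dO)},
\end{equation}
and $\tau_Df$ runs through all of $H^{1/2}(\dO)$. By the closed graph theorem any inclusion between $\G_1$ and $H^s(\dO)$ is continuous.

(i) If \eqref{lower} holds, then by \eqref{duality} each $\tau_Nu$ defines a functional on $H^{1/2}(\dO)$ which is bounded for the $H^{-s}$-norm. Hence $\G_1\subset H^s(\dO)$. Conversely, this inclusion gives \eqref{lower} if we choose $u$ with $\Delta u=f$ in \eqref{duality}. By Theorem~\ref{regularity} the inclusion is equivalent to $\dom\Delta_D\subset H^{3/2+s}(\Omega)$.

(ii) Assume \eqref{upper} and let $g\in H^s(\dO)$. On the harmonic functions in $H^1(\Omega)$ the functional $f\mapsto(\tau_Df,g)$ is bounded for the $L^2(\Omega)$-norm. It thus has the form $f\mapsto(f,\Delta u)$ with some $u\in\dom\Delta_D$, and \eqref{duality} gives $g=\tau_Nu$. Hence $H^s(\dO)\subset\G_1$. Conversely, this inclusion and Theorem~\ref{traces} imply \eqref{upper}. By Corollary~\ref{intersection} the inclusion is equivalent to $H^s(\dO)\subset N^{1/2}(\dO)$.

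(iii) Combine the criteria for the two inclusions with $s=\frac12$.
\end{proof}

We illustrate these results with two examples.

\begin{Exm}
Let $\Omega\subset\R^2$ be a polygon with largest interior angle $\omega$. If $\omega<\pi$, then $\dom\Delta_D\subset H^2(\Omega)$ and \eqref{Uh} holds. If $\omega>\pi$, then $\dom\Delta_D\subset H^{3/2+s}(\Omega)$ exactly for $s<\pi/\omega-\frac12$, see \cite{Gri}, so this is the range of validity of \eqref{lower}. In both cases $\nu$ has jumps and does not belong to $H^{1/2}(\dO)^2$. Hence \eqref{upper} fails even for $s=1$.
\end{Exm}

\begin{Exm}
Costabel \cite{Co} constructed, in each dimension $n\geq2$, a bounded $C^1$-domain on which every $u\in H^{3/2+s}(\Omega)\cap H^1_0(\Omega)$, $s>0$, satisfies $\tau_Nu=0$. For this domain Theorem~\ref{regularity} gives
\[
\G_1\cap H^s(\dO)=\{0\}\qquad\text{for all }0<s\leq1,
\]
although $\G_1$ is dense in $L^2(\dO)$ by \cite{BGM}. Thus for every non-zero $g\in\G_1$ the terms $g\nu$ and $Rg$ have no positive Sobolev regularity, whereas their sum belongs to $H^{1/2}(\dO)^n$ by Theorem~\ref{explicit}.
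\end{Exm}

\begin{Rem}
For $n=2$ Theorem~\ref{explicit} says that $\G_0=\{\varphi\in H^1(\dO):\varphi'\in\G_1\}$, where $\varphi'$ is the derivative with respect to arc length. By Corollary~\ref{intersection} an element $\varphi\in\G_0$ then lies in $N^{3/2}(\dO)$ if and only if $\varphi'\in H^{1/2}(\dO)$. For $n\geq3$ we do not prove a Neumann counterpart of Theorem~\ref{regularity}. We also leave open whether $\G_0$ and $\G_1$ can be described on all Lipschitz domains without singular integrals.
\end{Rem}

\begin{thebibliography}{99}\small
\bibitem{AH} D.R. Adams and L.I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AC} H.W. Alt and L.A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. 325 (1981).
\bibitem{AE} W. Arendt and A.F.M. ter Elst, The Dirichlet-to-Neumann operator on rough domains, J. Differential Equations 251 (2011).
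\bibitem{BGM} J. Behrndt, F. Gesztesy and M. Mitrea, \emph{Sharp Boundary Trace Theory and Schr\"odinger Operators on Bounded Lipschitz Domains}, Mem. Amer. Math. Soc.; arXiv:2209.09230.
\bibitem{BM} J. Behrndt and T. Micheler, Elliptic differential operators on Lipschitz domains and abstract boundary value problems, J. Funct. Anal. 267 (2014); numbering as in the preprint arXiv:1307.7501.
\bibitem{Ca} L.A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, Rev. Mat. Iberoamericana 3 (1987).
\bibitem{CRT} G. Claret, A. Rozanova-Pierrat and A. Teplyaev, Convergence of layer potentials and Riemann--Hilbert problem on extension domains, arXiv:2411.03767.
\bibitem{CMM} R.R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982).
\bibitem{Co} M. Costabel, On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains, Math. Nachr. 292 (2019); arXiv:1711.07179.
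\bibitem{Da} B.E.J. Dahlberg, On the Poisson integral for Lipschitz and $C^1$-domains, Studia Math. 66 (1979).
\bibitem{DHM} V. Derkach, S. Hassi and M. Malamud, Generalized boundary triples, II, Math. Nachr. 295 (2022).
\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, Interfaces Free Bound. 13 (2011).
\bibitem{DR} J. Domingo-Pasarin and X. Ros-Oton, Regularity of Lipschitz free boundaries for weak solutions of Alt--Caffarelli type problems, arXiv:2601.20493.
\bibitem{GM} F. Gesztesy and M. Mitrea, A description of all self-adjoint extensions of the Laplacian and Kre\u{\i}n-type resolvent formulas on non-smooth domains, J. Anal. Math. 113 (2011).
\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gri} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
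\bibitem{Gr} G. Grubb, A characterization of the non-local boundary value problems associated with an elliptic operator, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{Je} D. Jerison, Regularity of the Poisson kernel and free boundary problems, Colloq. Math. 60/61 (1990).
\bibitem{JK} D. Jerison and C.E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal. 130 (1995); see also arXiv:2602.19551.
\bibitem{Ke} C.E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS Regional Conf. Ser. in Math. 83, 1994.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{Li} G.M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
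\bibitem{MMS} V. Maz'ya, M. Mitrea and T. Shaposhnikova, The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients, J. Anal. Math. 110 (2010).
\bibitem{Mu} A. Munnier, Square integrable surface potentials on non-smooth domains and application to the Laplace equation in $L^2$, arXiv:2212.08629.
\bibitem{Po} O. Post, Boundary pairs associated with quadratic forms, Math. Nachr. 289 (2016).
\bibitem{To} X. Tolsa, Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform, arXiv:1201.5403.
\bibitem{Ve} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, J. Funct. Anal. 59 (1984).
\bibitem{Vi} M.I. Vi\v{s}ik, On general boundary problems for elliptic differential equations, Amer. Math. Soc. Transl. (2) 24 (1963).
\end{thebibliography}

\end{document}
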